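\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\calD{\mathcal D}
\def\calG{\mathcal G}
\def\calH{\mathcal H}
\def\calI{\mathcal I}
\def\wt{\mathrm{wt}}
\def\Ex{\mathop{\mathbb{E\null}}\nolimits}
\def\Pr{\mathop{\mathbb{P\null}}\nolimits}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}

\title[Optimal mixing without subdivided claws]{An elementary proof of optimal mixing\\for the hard-core model on graphs\\with no subdivided claw}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jerrum proved that Glauber dynamics for the hard-core model mixes in time $O(n\log n)$, at every fixed fugacity, on $n$-vertex graphs of bounded degree that exclude a fixed subdivided claw as an induced subgraph. His proof rests on the theory of spectral independence. We give a short proof that needs none of that theory. A log-Sobolev inequality is obtained by induction on~$n$, with a counting argument supplying the inductive step, and the one structural fact required is read off from two shortest paths. The only result quoted is Pinsker's inequality. We also give a self-contained proof of the exponential lower bound that completes Jerrum's dichotomy.
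\end{abstract}

\maketitle

\section{Introduction}

A \emph{subdivided claw} is a tree with exactly three leaves. It is denoted $S_{i,j,k}$ when the leaves lie at distances $i$, $j$ and~$k$ from the branch vertex, so that $S_{1,1,1}$ is the claw itself. A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to~$H$, and \emph{$\calH$-free} if this holds for each $H\in\calH$. In the hard-core model at fugacity $\lambda>0$, an independent set~$I$ of a graph is drawn with probability proportional to $\lambda^{|I|}$. Glauber dynamics samples from the model by updating one random vertex at a time.

On general graphs of bounded degree the dynamics can be exponentially slow once $\lambda$ is large. Claw-free graphs behave differently. Polynomial-time sampling at all fugacities goes back to Matthews~\cite{Matthews}, and Chen and Gu~\cite{ChenGu} obtained the optimal mixing time $O(n\log n)$ when the degree is bounded. Jerrum~\cite{Jerrum} extended their bound to graphs excluding any fixed subdivided claw, and showed that one can go no further.

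\begin{theorem}[Jerrum]\label{thm:composite}
Fix $\Delta\geq3$ and a finite set $\calH$ of connected graphs.
\begin{enumerate}
\item[(i)] Suppose some member of $\calH$ is a path or a subdivided claw. Then, for each $\lambda>0$, Glauber dynamics has mixing time $O(n\log n)$ on $\calH$-free graphs with $n$~vertices and maximum degree at most~$\Delta$.
\item[(ii)] Suppose not. Then, for all sufficiently large~$\lambda$, there are arbitrarily large $\calH$-free graphs of maximum degree~$3$ on which the mixing time is exponential in~$n$.
\end{enumerate}
\end{theorem}

The main result of~\cite{Jerrum} is part~(i) for $\calH=\{S_{t,t,t}\}$, which appears below as Theorem~\ref{thm:main}. The original proof studies the components, or clusters, of the union of two random independent sets. A case analysis of a minimum Steiner tree shows that the breadth-first layers of a cluster have bounded size. It follows that clusters are small, and that the coupling of van den Berg and Brouwer~\cite{vandenBergBrouwer} produces few disagreements. The passage from there to mixing is delegated to spectral independence~\cite{ALO} and the entropy factorisation theorem of Chen, Liu and Vigoda~\cite{CLV}, which rely on local-to-global results for high-dimensional expanders. The later zero-freeness theorem of Jerrum and Patel~\cite{JerrumPatel} for the same graphs quotes the layer bound from~\cite{Jerrum}.

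We keep the clusters and simplify both ends of the argument. The layer bound gets a proof with no Steiner tree (Lemma~\ref{lem:layers}). Spectral independence is then avoided by using the layer bound a second time. We exchange the two independent sets on a cluster one vertex at a time, in breadth-first order. At every moment a bounded set of vertices separates the exchanged part from the rest. Once these vertices are erased, \emph{the exchanged part is itself a cluster}. So the congestion of the resulting paths is at most a constant times a moment of the cluster size (Lemma~\ref{lem:onevertex}), and a log-Sobolev inequality follows by a short induction.

The closest precedent for this method is the work of Chen, Feng, Ju, Miao, Yin and Zhang~\cite{CFJMYZ} on matchings. They combine the van den Berg--Brouwer coupling with canonical paths to prove a `local' log-Sobolev inequality, and then lift it to a global one. We follow their plan: Lemma~\ref{lem:onevertex} is a local inequality in their sense, and Corollary~\ref{cor:LSI} is a special case of their lifting theorem, in the tradition of the martingale method of Lu and Yau~\cite{LuYau}. Encoding a step of a path by a complementary configuration is due to Jerrum and Sinclair~\cite{JerrumSinclair}. Dyer, Greenhill and M\"uller~\cite{DGM} adapted that idea to independent sets, setting aside a bounded separator as we do, and obtained polynomial mixing for graphs of bounded bipartite pathwidth. What is contributed here is the reduction in Lemma~\ref{lem:layers} and the breadth-first encoding in Lemma~\ref{lem:onevertex}, which needs no description of the shape of a cluster. Every step is proved in full, and no effort is made to optimise constants.

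\section{Preliminaries}

Let $G=(V,E)$ be a graph on $n$ vertices and $\calI_G$ its collection of independent sets. The \emph{hard-core distribution} $\mu$ on $\calI_G$ is proportional to the weight $\wt(I)=\lambda^{|I|}$. Unless we say otherwise, probabilities and expectations refer to $I\sim\mu$. A step of \emph{Glauber dynamics} picks $v\in V$ uniformly and resamples $I$ from $\mu$ conditioned on $I\setminus\{v\}$. The \emph{mixing time} $t_{\mathrm{mix}}$ is the least number of steps that brings the chain within total variation distance $\frac14$ of~$\mu$ from every initial state.

Until the last section, fix $\Delta\geq3$, $t\geq1$ and $\lambda>0$, and let $G$ belong to the class $\calG$ of $S_{t,t,t}$-free graphs of maximum degree at most~$\Delta$. This class is closed under taking induced subgraphs. We write $x\lesssim y$ if $x\leq cy$ for a constant~$c$ depending only on $\Delta$, $t$ and~$\lambda$. For $S\subseteq V$, let $\partial S$ be the set of vertices outside~$S$ with a neighbour in~$S$, and put $N[S]=S\cup\partial S$ and $N[v]=N[\{v\}]$. The symbol $\oplus$ denotes symmetric difference.

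Given $I\setminus S$, the possible values of $I\cap S$ include the empty set and have total weight at most $(1+\lambda)^{|S|}$. Hence
\begin{equation}\label{eq:vacant}
\Pr(I\cap S=\emptyset\mid I\setminus S)\geq(1+\lambda)^{-|S|}.
\end{equation}
Since $\Pr(v\in I)=\lambda\Pr(I\cap N[v]=\emptyset)$, it follows that
\begin{equation}\label{eq:marginal}
\Pr(v\in I)\Pr(v\notin I)\geq\lambda(1+\lambda)^{-\Delta-2}.
\end{equation}

The entropy of a function $f\geq0$ is $\Ent f=\Ex[f\log f]-\Ex f\,\log\Ex f$. Directly from the definition, any random variable~$\xi$ gives a decomposition
\begin{equation}\label{eq:chain}
\Ent f=\Ex\big[\Ent(f\mid\xi)\big]+\Ent\big(\Ex[f\mid\xi]\big).
\end{equation}
We need two standard estimates.

\begin{lemma}\label{lem:ent}
Let $g\geq0$ be a function on a finite probability space. Then $\Var g\leq\Ent(g^2)$. If all values of $g$ lie in $\{a,b\}$, then $\Ent(g^2)\leq(a-b)^2$.
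\end{lemma}

\begin{proof}
By scaling, assume $\Ex g^2=1$. From $\log x\geq1-1/x$ we get $\Ent(g^2)\geq2-2\Ex g\geq1-(\Ex g)^2=\Var g$. Now let $a$ and $b$ have probabilities $p$ and $q=1-p$. From $\log x\leq x-1$ we get $\Ent(g^2)\leq\Var(g^2)=pq(a+b)^2(a-b)^2$, and $pq(a+b)^2=1-(pa-qb)^2\leq1$.
\end{proof}

For $g:\calI_G\to[0,\infty)$, define
$$
\calD_v(g)=\sum_{I\in\calI_G:\,v\in I}\mu(I)\big(g(I)-g(I\setminus\{v\})\big)^2
\quad\text{and}\quad
\calD(g)=\sum_{v\in V}\calD_v(g).
$$
As degrees are bounded, $\calD$ also controls changes made to a whole neighbourhood. For $u\in V$ and $X\in\calI_G$, let $h_u(X)$ be the maximum of $(g(X)-g(X'))^2$ over all $X'\in\calI_G$ with $X\oplus X'\subseteq N[u]$.

\begin{lemma}\label{lem:local}
$\sum_{u\in V}\Ex h_u\lesssim\calD(g)$.
\end{lemma}

\begin{proof}
Fix $u$, and sort the independent sets $X$ into classes according to $X\setminus N[u]$. A class has at most $2^{\Delta+1}$ members, and their probabilities agree up to a constant factor. One can pass between any two members, within the class, by first deleting and then inserting single vertices, at most $\Delta+1$ in all. By Cauchy--Schwarz, $h_u(X)$ is thus at most $\Delta+1$ times the sum of $(g(I)-g(I\setminus\{w\}))^2$ over $I$ in the class of~$X$ and $w\in I\cap N[u]$. Therefore $\Ex h_u\lesssim\sum_{w\in N[u]}\calD_w(g)$. Now sum over~$u$.
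\end{proof}

\section{Clusters in $S_{t,t,t}$-free graphs}

For $X,Y\in\calI_G$ and $u\in V$, the \emph{cluster} $C_u(X,Y)$ is the vertex set of the component of $G[X\cup Y]$ containing~$u$; it is empty if $u\notin X\cup Y$. A cluster induces a bipartite graph, so the next lemma applies to it. This is the only place where the excluded subgraph is used. Put $M=2\Delta^{2t+2}$.

\begin{lemma}\label{lem:layers}
Let $F\in\calG$ be connected and triangle-free, and let the layer $L_k$ consist of the vertices at distance~$k$ from a given vertex~$u$ of~$F$. Then $|L_k|\leq M$ for all~$k$.
\end{lemma}

\begin{proof}
Suppose $|L_k|>M$. A ball of radius $2t+1$ has fewer than $M/2$ vertices, so we may pick $a,b,c\in L_k$ at pairwise distances exceeding $2t+1$. In particular $k>t$. From each of $a,b,c$, take $t$~steps along a shortest path to~$u$. The three paths so obtained are disjoint, with no edges between them. Together with $L_0\cup\dots\cup L_{k-t-1}$ they induce a connected graph~$F'$, in which each path is attached to the rest only at its last vertex. So $a,b,c$ have degree~$1$ in~$F'$, and every vertex of degree at least~$3$ in~$F'$ is at distance at least~$t$ from all of them. It therefore suffices to find in $F'$ an induced subdivided claw with leaves $a,b,c$, as this will contain an induced~$S_{t,t,t}$.

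Working in $F'$, let $Q$ be a shortest path from $a$ to~$b$; it avoids~$c$. Let $R$ be a shortest path from $c$ to a vertex with a neighbour on~$Q$. Then $R$ is disjoint from~$Q$, and only its last vertex~$z$ has neighbours on~$Q$. Let $x$ and $y$ be the first and last of these neighbours. If $x=y$, then $Q\cup R$ induces the required tree, with branch vertex~$x$. If not, then $x$ and~$y$ are non-adjacent because $F$ has no triangle. Discarding the vertices of~$Q$ strictly between them leaves the required tree, with branch vertex~$z$.\footnote{The second paragraph is the known fact that any three vertices of a connected triangle-free graph lie in an induced tree; see~\cite{DerhyPicouleau}.}
\end{proof}

As in~\cite{Jerrum}, thin layers force clusters to be small. We shall need this when only one of the two sets is random.

\begin{corollary}\label{cor:tail}
There is a constant $\varepsilon=\varepsilon(\Delta,t,\lambda)>0$ such that, for all fixed $X\in\calI_G$, $u\in V$ and integers $k\geq0$,
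$$
\Pr_{Y\sim\mu}\big(|C_u(X,Y)|>2Mk\big)\leq(1-\varepsilon)^k.
$$
In particular, each moment of $|C_u(X,Y)|$ is bounded independently of $G$, $X$ and~$u$.
\end{corollary}

\begin{proof}
Let $L_0,L_1,\ldots$ be the layers of the cluster, measured from~$u$. Condition on $L_0,\ldots,L_k$, with $L_k\neq\emptyset$. This event depends only on $Y\cap T$, where $T=\{u\}\cup N[L_0\cup\dots\cup L_{k-1}]$. Let $S$ be the set of vertices outside~$T$ within distance~$2$ of~$L_k$. Then $S\supseteq L_{k+1}\cup L_{k+2}$, and $|S|\leq M\Delta^2$ by Lemma~\ref{lem:layers}. By~\eqref{eq:vacant}, $Y$ misses~$S$ with conditional probability at least $\varepsilon=(1+\lambda)^{-M\Delta^2}$. When it does, $L_{k+1}\cup L_{k+2}$ lies in the independent set~$X$, which forces $L_{k+2}=\emptyset$. Hence $\Pr(L_{2k}\neq\emptyset)\leq(1-\varepsilon)^k$, and if $L_{2k}=\emptyset$ the cluster has at most $2Mk$ vertices.
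\end{proof}

Next comes the coupling of van den Berg and Brouwer~\cite{vandenBergBrouwer}.

\begin{lemma}\label{lem:swap}
Let $I,J$ be independent samples from~$\mu$, let $A_v$ be the event $v\in J\setminus I$, and let $C=C_v(I,J)$. Conditioned on $A_v$, the set $I$ has law $\mu(\,\cdot\mid v\notin I)$ and the set $I\oplus C$ has law $\mu(\,\cdot\mid v\in I)$.
\end{lemma}

\begin{proof}
The first claim is clear. Vertices of $I\cap J$ are isolated in $G[I\cup J]$, so $C\subseteq I\oplus J$ whenever $v\in I\oplus J$. On such pairs, the map $(I,J)\mapsto(I\oplus C,J\oplus C)$ exchanges $I$ and~$J$ on one component of $G[I\cup J]$. It is thus an involution on pairs of independent sets that preserves $\mu(I)\mu(J)$, and it carries $A_v$ to the event $v\in I\setminus J$.
\end{proof}

By Corollary~\ref{cor:tail} and~\eqref{eq:marginal}, this coupling has $\Ex[\,|C|\mid A_v]\lesssim1$. That is the estimate which~\cite{Jerrum} passes to the theory of spectral independence, so a reader content to quote that theory may stop here. The next section does without it.

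\section{Optimal mixing on $S_{t,t,t}$-free graphs}

Write $\sigma_v$ for the indicator of the event $v\in I$.

\begin{lemma}\label{lem:onevertex}
There is a constant $K=K(\Delta,t,\lambda)\geq1$ such that, for all $G\in\calG$ and $g:\calI_G\to[0,\infty)$,
$$
\sum_{v\in V}\Ent\big(\Ex[g^2\mid\sigma_v]\big)\leq K\,\calD(g).
$$
\end{lemma}

\begin{proof}
Take $I$, $J$, $A_v$ and $C$ as in Lemma~\ref{lem:swap}. By that lemma, the two values of $\Ex[g^2\mid\sigma_v]^{1/2}$ are the $L^2$ norms of $g(I)$ and $g(I\oplus C)$ under $\Pr(\,\cdot\mid A_v)$. Lemma~\ref{lem:ent} and the triangle inequality give
\begin{equation}\label{eq:couple}
\Ent\big(\Ex[g^2\mid\sigma_v]\big)\leq\Ex\big[(g(I)-g(I\oplus C))^2\bigm|A_v\big].
\end{equation}

Fix $I,J$ and $v\in J\setminus I$. List $C$ as $u_1=v,u_2,\ldots,u_m$ in order of distance from~$v$ in~$G[C]$, breaking ties by a fixed rule. For $0\leq i\leq m$, put
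$$
B_i=\{u_1,\ldots,u_i\},\quad W_i=C\cap\partial B_i,\quad
X_i=(I\oplus B_i)\setminus W_i,\quad Y_i=(J\oplus B_i)\setminus W_i.
$$
In words, we exchange $I$ and $J$ on~$B_i$ and erase the vertices bordering it. Neither $X_i$ nor $Y_i$ meets~$\partial B_i$, so both are independent sets. For $i\geq1$ we have the following.
\begin{itemize}
\item $X_{i-1}\oplus X_i\subseteq N[u_i]$, since $B_{i-1}\oplus B_i$ and $W_{i-1}\oplus W_i$ both lie in~$N[u_i]$.
\item $C_{u_i}(X_i,Y_i)=B_i$, since $B_i$ is connected and $X_i\cup Y_i$ contains $B_i$ but misses~$\partial B_i$.
\item $|W_i|\leq2M$, since $W_i$ lies in the layer of~$u_i$ and the next one. Consequently $\mu(I)\mu(J)=\lambda^{|W_i|}\mu(X_i)\mu(Y_i)\lesssim\mu(X_i)\mu(Y_i)$.
\end{itemize}
As $X_0=I$, $X_m=I\oplus C$ and $\sum_{i\geq1}i^{-2}<2$, Cauchy--Schwarz and the first property yield
$$
\big(g(I)-g(I\oplus C)\big)^2\leq2\sum_{i=1}^m i^2\,h_{u_i}(X_i).
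$$
Substitute this into~\eqref{eq:couple}, bound $\Pr(A_v)$ from below by~\eqref{eq:marginal}, and use the third property. Summing over~$v$, we obtain
\begin{equation}\label{eq:sum}
\sum_{v\in V}\Ent\big(\Ex[g^2\mid\sigma_v]\big)\lesssim\sum_{(I,J,v,i)}\mu(X_i)\mu(Y_i)\,i^2\,h_{u_i}(X_i),
\end{equation}
where the sum is over $I,J\in\calI_G$, $v\in J\setminus I$ and $1\leq i\leq|C_v(I,J)|$.

How many tuples $(I,J,v,i)$ can give the same triple $(X_i,Y_i,u_i)=(X,Y,u)$? By the second property, the triple determines $B=B_i=C_u(X,Y)$, and hence $i=|B|$. It also determines $I\setminus W_i=X\oplus B$ and $J\setminus W_i=Y\oplus B$. All that remains to be specified is the vertex $v\in B$ and the sets $I\cap W_i$ and $J\cap W_i$, each consisting of at most $2M$ vertices of~$\partial B$. So there are at most $|B|\,(1+\Delta|B|)^{4M}\lesssim|B|^{4M+1}$ tuples. Up to a constant factor, the right side of~\eqref{eq:sum} is therefore at most
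$$
\sum_{u\in V}\sum_{X\in\calI_G}\mu(X)\,h_u(X)\sum_{Y\in\calI_G}\mu(Y)\,|C_u(X,Y)|^{4M+3}.
$$
The inner sum is bounded by Corollary~\ref{cor:tail}, and Lemma~\ref{lem:local} finishes the proof.
\end{proof}

The same constant serves in the log-Sobolev inequality.

\begin{corollary}\label{cor:LSI}
$\Ent(g^2)\leq K\,\calD(g)$ for all $G\in\calG$ and $g:\calI_G\to[0,\infty)$.
\end{corollary}

\begin{proof}
We use induction on~$n$, the case $n=0$ being trivial. By Lemma~\ref{lem:onevertex}, some vertex~$v$ satisfies $\Ent(\Ex[g^2\mid\sigma_v])\leq K\,\calD_v(g)$. Given $\sigma_v=0$ or $\sigma_v=1$, the set $I\setminus\{v\}$ has the hard-core distribution on $G-v$ or $G-N[v]$, respectively. Both graphs are in~$\calG$, so by induction
$$
\Ent(g^2\mid\sigma_v)\leq K\sum_{w\neq v}\Ex\big[\sigma_w\,(g(I)-g(I\setminus\{w\}))^2\bigm|\sigma_v\big].
$$
The right side has expectation $K\sum_{w\neq v}\calD_w(g)$. Now apply~\eqref{eq:chain} with $\xi=\sigma_v$.
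\end{proof}

The remaining step is standard.

\begin{theorem}\label{thm:main}
Let $\Delta\geq3$, $t\geq1$ and $\lambda>0$. On every $S_{t,t,t}$-free graph with $n\geq2$ vertices and maximum degree at most~$\Delta$, Glauber dynamics at fugacity~$\lambda$ has mixing time $O(n\log n)$. The implied constant depends only on $\Delta$, $t$ and~$\lambda$.
\end{theorem}

\begin{proof}
The transition matrix is $P=\frac1n\sum_vP_v$, where $P_vf=\Ex[f\mid I\setminus\{v\}]$. Let $f=g^2$ with $g\geq0$. For $I\ni v$, the pair $\{I,I\setminus\{v\}\}$ has probability $\mu(I)(1+\lambda)/\lambda$, and the variance of~$g$ on this pair is $\lambda(1+\lambda)^{-2}(g(I)-g(I\setminus\{v\}))^2$. So, by Lemma~\ref{lem:ent} and~\eqref{eq:chain},
$$
\frac{\calD_v(g)}{1+\lambda}=\Ex\big[\Var(g\mid I\setminus\{v\})\big]\leq\Ex\big[\Ent(f\mid I\setminus\{v\})\big]=\Ent f-\Ent(P_vf).
$$
Convexity of $x\log x$ and Corollary~\ref{cor:LSI} now give
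$$
\Ent(Pf)\leq\frac1n\sum_{v\in V}\Ent(P_vf)\leq\Ent f-\frac{\calD(g)}{(1+\lambda)n}\leq\Big(1-\frac1{(1+\lambda)Kn}\Big)\Ent f.
$$
Start the chain at~$I_0$ and take $f=\mathbf1_{\{I_0\}}/\mu(I_0)$, so that $\Ent f=\log(1/\mu(I_0))\lesssim n$. By reversibility, the distribution after $s$~steps has density $P^sf$ with respect to~$\mu$. Pinsker's inequality says that its total variation distance $d$ from~$\mu$ satisfies $2d^2\leq\Ent(P^sf)$. Thus $d^2\lesssim n\exp(-s/((1+\lambda)Kn))$, and $d\leq\frac14$ after $O(n\log n)$ steps.
\end{proof}

\section{Exponential-time mixing when no path\\or subdivided claw is excluded}

For the other half of the dichotomy we use subdivided bipartite expanders, as in~\cite{Jerrum}. By placing the bottleneck differently we need expansion for sets of just one size, and the usual first-moment calculation provides it.

\begin{theorem}\label{thm:torpid}
Let $\calH$ be a finite set of connected graphs, none of them a path or a subdivided claw. There exist $\lambda_0$ and arbitrarily large $\calH$-free graphs of maximum degree~$3$ on which $t_{\mathrm{mix}}\geq2^{n-2}$ for all $\lambda\geq\lambda_0$.
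\end{theorem}

\begin{proof}
For $j\geq1$, let the multigraph $F$ be the union of three independent, uniformly random perfect matchings between sets $U$ and~$U'$ of size~$20j$. The expected number of pairs consisting of a $10j$-subset of~$U$ and an $11j$-subset of~$U'$ containing all its neighbours is
$$
\binom{20j}{10j}\binom{20j}{11j}\left[\binom{11j}{10j}\Big/\binom{20j}{10j}\right]^3
\leq\binom{11j}{j}^3\Big/\binom{20j}{10j}
\leq\frac{(11e)^{3j}(20j+1)}{4^{10j}}<1,
$$
since $(11e)^3/4^{10}<1/39$. So we can fix $F$ such that every $10j$-subset of~$U$ has more than $11j$ neighbours.

Choose $\ell\geq1$ so that no member of~$\calH$ has more than $2\ell$ vertices. Form $G$ by inserting $2\ell$ new vertices into each of the $60j$ edges of~$F$; then $n=(40+120\ell)j$. A connected subgraph of~$G$ on at most $2\ell$ vertices contains at most one vertex of~$F$, so it is a path or a subdivided claw. Hence $G$ is $\calH$-free.

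Split $\calI_G$ into $\calI_<$, $\calI_=$ and $\calI_>$ by comparing $|I\cap U|$ with~$10j$. The graph $G$ is bipartite, with one side in $\calI_<$ and the other in~$\calI_>$, so each of these two sets has total weight at least $\lambda^{n/2}$. Now take $I\in\calI_=$. A subdivided edge has at most $\ell$ inner vertices in~$I$, and at most $\ell-1$ if both of its ends are in~$I$. Thus each vertex of $I\cap U'$ that is adjacent in~$F$ to $I\cap U$ is offset by the loss of an inner vertex on one of its own edges. Fewer than $9j$ vertices of~$U'$ have no $F$-neighbour in $I\cap U$, so
$$
|I|\leq60\ell j+10j+9j=n/2-j.
$$
For $\lambda\geq\lambda_0=4^{40+120\ell}$, the total weight of $\calI_=$ is then at most $2^n\lambda^{n/2-j}\leq2^{-n}\lambda^{n/2}$.

Let $\mathcal A$ be the lighter of $\calI_<$ and~$\calI_>$, so that $\mu(\mathcal A)\leq\frac12$, and start the chain from $\mu(\,\cdot\mid\mathcal A)$. Its distribution is at most $\mu/\mu(\mathcal A)$ pointwise at all times, so at any given step it is in $\calI_=$ with probability at most~$2^{-n}$. It cannot leave $\mathcal A$ without entering~$\calI_=$. After fewer than $2^{n-2}$ steps it is therefore in~$\mathcal A$ with probability greater than~$\frac34$, and the same holds for some fixed initial state. From that state, the distance to~$\mu$ still exceeds~$\frac14$.
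\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:composite}]
Any path or subdivided claw is an induced subgraph of $S_{t,t,t}$ for large~$t$, so (i) follows from Theorem~\ref{thm:main}. Part~(ii) is Theorem~\ref{thm:torpid}.
\end{proof}

\end{document}
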